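# Size-independent work recovery without level following in a quasiperiodic quantum Otto cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a finite-rate Otto cycle on generalised Aubry–André–Harper chains of up to 987 sites have shown that positive mean work can coexist with strongly nonadiabatic population transfer. We prove that this separation survives in the thermodynamic limit and becomes complete there. As the driving rate $\nu$ decreases, the whole work–heat distribution converges to its adiabatic form uniformly in the chain length $L$, even when the ramp crosses the localisation transition. On such a ramp the probability of remaining on the initial level nevertheless tends to zero for all stroke durations $\tau=o(L)$. The adiabatic invariant is the fractional rank of the level, and it locates the transition exactly. In the infinite chain, slow non-crossing ramps leave it unchanged with probability tending to one, whereas crossing ramps change it with probability one at every rate. Slow crossing costs at least $c\nu/\ln^4(1/\nu)$ in work, so the $\nu^2$ law of a finite chain fails. We also prove that the infinite chain can have a rate window in which most cycles deliver work although the mean work is negative.

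## I. Introduction

Aubry–André–Harper (AAH) chains pass from extended to localised eigenstates at a finite modulation strength [1,2]. Their level spacings shrink with the chain length, so a ramp of fixed duration violates the usual adiabatic condition in a long chain. Whether the work still approaches its adiabatic value is a separate question, because the slow-driving and thermodynamic limits need not commute in gapless systems [3].

Existing adiabatic results do not settle it. Gap-free theorems follow an eigenprojection that varies regularly along the path [4]. In random localised systems eigenstates move nonlocally [5], and a local adiabatic theorem holds for weak driving [6]. Neither result covers a ramp through a localisation transition. For that case, Kibble–Zurek scaling has been proposed and tested numerically, starting from the AAH ground state [7].

Otto cycles turn this question into one about engine performance. Quasiperiodic cycles were first studied in the sudden and infinitely slow limits [8]. Cheng, Céleri, de Almeida, Gao and de Moraes Neto [9] then simulated finite-rate strokes. They found positive mean work while almost all the population left its initial level. They also found a rate window with negative mean work and a majority of positive-work cycles. Their evidence covers $233\le L\le987$, and they make no claim about the thermodynamic limit or asymptotic exponents.

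**Contributions and scope.** We treat the cycle of Ref. [9] analytically. Theorem 1 shows that the full adiabatic work, and its distribution, are recovered on a time scale independent of size. Theorem 2 shows that following individual levels across the transition takes a time at least proportional to $L$. Theorem 3 gives an exact distinction between crossing and non-crossing ramps, with a lower bound on the work lost in crossing. Theorem 4 establishes a majority-positive, negative-mean window in the infinite chain. To our knowledge all four results are new.

The proofs use results on quasiperiodic cocycles that are stated in Appendix A, including Avila's almost reducibility theorem. Theorem 1 gives no explicit rate. Theorem 4 concerns weak modulation and does not certify the particular window computed in Ref. [9]. All simulation values quoted below come from that reference.

## II. Model, finite-rate cycle, and thermodynamic limit

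### A. Working medium and control paths

We set $J=\hbar=k_{\rm B}=1$, $\omega=2\pi\alpha$ and $\kappa=(1+\tan^2\theta/4)^{-1/2}$. The Hamiltonian of Ref. [9] is

$$
H(r)=-\sum_{j=1}^{L-1}\big[1+\kappa r\cos(\omega j+\phi)\big]\big(|j\rangle\langle j+1|+{\rm H.c.}\big)+\kappa r\tan\theta\sum_{j=1}^{L}\cos(\omega j+\phi)|j\rangle\langle j|. \tag{1}
$$

We write it as $H_0+rH_1$. Throughout, $0<\theta<\pi/2$, and the endpoints $r_h\ne r_c$ lie in $(0,1/\kappa)$, so no hopping vanishes. The frequency is of bounded type: $\operatorname{dist}(j\alpha,\mathbb Z)\ge c/|j|$ for $j\neq0$. This includes the golden and silver means.

Both temperatures are positive and finite. Positive constants $c,C$ may depend on these fixed parameters, but not on $L$, $\phi$ or $\nu$.

With $\zeta=e^{i\pi\alpha}\tan\theta$, the transition lies at

$$
r_{\rm cr}=\frac{4}{\kappa\,(|\zeta+2|+|\zeta-2|)}. \tag{2}
$$

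Liu, Ghosh and Chong obtained this boundary from a bandwidth argument [2], and Appendix A confirms it. A path is *crossing* if its endpoints lie strictly on opposite sides of $r_{\rm cr}$, and *non-crossing* if they lie strictly on the same side.

For $\alpha=(\sqrt5-1)/2$ and $\theta=\pi/4$, Eq. (2) gives $r_{\rm cr}\simeq1.011$, while $1/\kappa\simeq1.118$. The three main paths of Ref. [9] are therefore covered, and only $0.3593\to1.1$ is crossing.

### B. Work, heat, and level following

Each work stroke is a linear ramp of duration $\tau=|r_c-r_h|/\nu$, and each contact restores the Gibbs populations $p_{hn}$ or $p_{cn}$. The forward propagator $U$ gives $P(m|n)=|\langle m_c|U|n_h\rangle|^2$ in energy-ordered labels. The reverse stroke has transition matrix $P^{\mathsf T}$.

A measured cycle with forward transition $n\to m$ and reverse transition $k\to l$ has

$$
W=E^h_n-E^c_m+E^c_k-E^h_l,\qquad Q_h=E^h_n-E^h_l .
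$$

Setting $m=n$ and $l=k$ defines the adiabatic variables $W^{\rm ad}$ and $Q_h^{\rm ad}$. The means $W_\nu=\langle W\rangle$ and $W_{\rm ad}=\langle W^{\rm ad}\rangle$ differ by

$$
W_{\rm ad}-W_\nu=\Delta W_F+\Delta W_R,\qquad \Delta W_F=\sum_{n,m}p_{hn}P(m|n)(E^c_m-E^c_n), \tag{3}
$$

where $\Delta W_R$ is the analogous reverse term. Both terms are nonnegative [9].

The leakage $\bar\ell$ is the average of the two probabilities $\Pr(m\ne n)$ and $\Pr(l\ne k)$. We also use the Frobenius distances $D_{\rm ad}=\|P-I\|_F/\sqrt L$ and $D_{\rm sud}=\|P-P_{\rm sud}\|_F/\sqrt L$, where $P_{\rm sud}$ is $P$ at $\tau=0$.

### C. Spectral rank in the infinite chain

Let $\mathcal T(Y)=\int\langle0|Y|0\rangle\,d\phi/2\pi$ be the trace per site of the infinite chain. For a polynomial in $H_0$ and $H_1$, the normalised trace ${\rm tr}=L^{-1}{\rm Tr}$ converges to $\mathcal T$ uniformly in $\phi$. This holds because the phases $\omega j$ equidistribute and only boundedly many sites feel the ends. It extends to uniform norm limits of polynomials, such as the Dyson series for $U$ at fixed $\tau$.

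Let $N(E;r)$ be the integrated density of states, which is continuous, and let $E(s;r)$ be its generalised inverse. We call $s\in[0,1]$ the *rank*.

Under the weights $P(m|n)/L$, the pair $(n/L,m/L)$ therefore converges in law to a pair $(s,s')$ with uniform marginals. Its law $\mu_\nu$ is fixed by

$$
\int F(s')G(s)\,d\mu_\nu=\mathcal T\big[U^\dagger F(N_c)\,U\,G(N_h)\big],\qquad N_b=N(H(r_b);r_b). \tag{4}
$$

Write $E_b(s)=E(s;r_b)$. Reweighting by the Gibbs densities $p_b(s)\propto e^{-\beta_bE_b(s)}$ shows that the joint work–heat law and all its moments have limits independent of $\phi$. We denote this limit by $L=\infty$.

## III. Work recovery without level following

### A. A size-independent recovery time

**Theorem 1.** *On every path,*

$$
d(\nu):=\sup_{L,\phi}\ \frac1{L^2}\sum_{n,m}|m-n|\,P(m|n)\longrightarrow0\qquad(\nu\to0).
$$

*For all $L$ and $\phi$,*

$$
\big\langle|W-W^{\rm ad}|+|Q_h-Q_h^{\rm ad}|\big\rangle\le C\sqrt{d(\nu)}. \tag{5}
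$$

*In particular, $0\le W_{\rm ad}-W_\nu\le C\sqrt{d(\nu)}$.*

The proof is in Appendix B. Away from $r_{\rm cr}$, the time average of the force $H_1$ is a function of energy alone, even in the localised phase. States of equal energy therefore drift together, and the fraction of states below them is conserved. The rank plays the role of the enclosed phase-space volume in classical ergodic adiabatic theory [10].

If $W_{\rm ad}$ is bounded below by a positive constant over a family of sizes, a single stroke duration recovers any prescribed fraction less than one of it for the whole family.

The result extends to the finite contacts of Ref. [9], which act as $p\mapsto(1-\lambda_b)p+\lambda_bp_b$ with $0<\lambda_b\le1$. Uniformly in $L$, the stationary mean work is

$$
\frac{\lambda_h\lambda_c\,W_{\rm ad}+O\big(\sqrt{d(\nu)}\big)}{\lambda_h+\lambda_c-\lambda_h\lambda_c}. \tag{6}
$$

For such a family, the contact strength needed for positive work tends to zero with $\nu$.

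### B. Complete loss of the level label

**Theorem 2.** *On a crossing path, let $L\to\infty$ with arbitrary phases and with $\tau/L\to0$. Then $L^{-1}\sum_{n,m}P(m|n)^2\to0$, and*

$$
\bar\ell\to1,\qquad D_{\rm ad}\to1,\qquad D_{\rm sud}\to0 .
$$

The proof is in Appendix C. The theorem identifies the limits of three trends in Ref. [9]. At $\nu=0.03$, going from $L=233$ to $987$ changed $\bar\ell$ from $0.966$ to $0.991$, $D_{\rm ad}$ from $0.982$ to $0.995$, and $D_{\rm sud}$ from $0.079$ to $0.038$.

Theorems 1 and 2 hold together whenever $1\ll\tau\ll L$. For $\tau=\sqrt L$, for example, the cycle becomes exactly adiabatic in its work and heat statistics while its leakage tends to one. Since $D_{\rm sud}\to0$ in the same limit, a small $D_{\rm sud}$ does not indicate sudden dynamics.

## IV. An exact signature of the transition and its work cost

**Theorem 3.** *Let $L=\infty$.*

*(a) On a non-crossing path, $s'=\operatorname{dist}(s+2j\alpha,2\mathbb Z)$ for some integer $j$, almost surely. Moreover $\mu_\nu(s'=s)\to1$ as $\nu\to0$.*

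*(b) On a crossing path, $\mu_\nu$ has a density on $[0,1]^2$, so $\mu_\nu(s'=s)=0$ at every rate. As $\nu\to0$,*

$$
\mu_\nu\big(|s'-s|\le\delta_\nu\big)\to0\quad\text{whenever}\quad\delta_\nu=o\!\left(\frac{\sqrt\nu}{\ln^2(1/\nu)}\right). \tag{7}
$$

*For all sufficiently small $\nu$,*

$$
W_{\rm ad}-W_\nu\ \ge\ \frac{c\,\nu}{\ln^4(1/\nu)}. \tag{8}
$$

The proof is in Appendix D. The two energy measurements on one stroke thus distinguish the two kinds of path. Given the initial energy, the final energy is discretely distributed on a non-crossing path and continuously distributed on a crossing path.

The bounds come from an uncertainty principle. Below $r_{\rm cr}$, a slowly driven state spreads over at most $\xi\sim\nu^{-1/2}\ln^2(1/\nu)$ momentum harmonics. Above $r_{\rm cr}$ it spreads over at most $\xi$ sites. States confined in these two complementary ways cannot be matched in rank more finely than $1/\xi$.

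At fixed $L$, the ordinary adiabatic theorem gives a deficit $O(\nu^2)$. Equation (8) shows that its prefactor is unbounded in $L$. It also shows that any asymptotic exponent $p$ in $W_{\rm ad}-W_\nu\sim\nu^p$ satisfies $p\le1$, at every temperature. The finite-window slopes of Ref. [9], between about $0.41$ and $0.88$, are compatible with this bound.

## V. Majority-positive operation in the infinite chain

**Theorem 4.** *Let $\alpha=(\sqrt5-1)/2$ and $\theta=\pi/4$. There are endpoints $r_h<r_c<r_{\rm cr}$ and temperatures $T_h>T_c>0$ with the following properties at $L=\infty$. The mean work is positive for all sufficiently small $\nu$. On a nonempty open interval of rates,*

$$
W_\nu<0\qquad\text{and}\qquad\Pr(W>0)>\tfrac12 .
$$

*At each rate in this interval, both inequalities also hold for all sufficiently large $L$.*

The proof is in Appendix E. The separation of the majority and mean criteria can therefore survive the thermodynamic limit, and it does not require crossing the transition.

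## VI. Discussion and conclusion

A long quasiperiodic chain driven through its transition loses its level label but retains its rank, and work and heat depend only on the rank. Table I compares these results with the earlier numerical evidence.

**Table I.** Finite-size observations and the corresponding theorems.

| Question | Ref. [9] | Present work |
|---|---|---|
| Work recovery | Positive mean for $L\le987$ | Full adiabatic distribution, uniformly in $L$ |
| Leakage on crossing | Close to one | Tends to one for all $\tau=o(L)$ |
| Signature of the transition | Enhanced rate sensitivity | Discrete or continuous transition law, changing at $r_{\rm cr}$ |
| Work deficit on crossing | Finite-window slopes | Tends to zero, but is at least $c\nu/\ln^4(1/\nu)$ |
| Majority-positive window | Four sizes, crossing path | Exists at $L=\infty$ for weak modulation |

*Outlook.* The main open problem is an upper bound to match Eq. (8). Kibble–Zurek scaling with dynamical exponent $z$ suggests $\xi\sim\tau^{1/(1+z)}$ [7], and hence $p=2/(1+z)$. This is only a heuristic, and our bound corresponds to $z\ge1$. A uniform $\nu^2$ law on non-crossing paths also remains unproved.

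## References

1. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
2. F. Liu, S. Ghosh and Y. D. Chong, Phys. Rev. B **91**, 014108 (2015).
3. A. Polkovnikov and V. Gritsev, Nat. Phys. **4**, 477 (2008).
4. F. Bornemann, Lecture Notes in Mathematics **1687** (Springer, 1998); J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).
5. V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).
6. W. De Roeck, A. Elgart and M. Fraas, arXiv:2203.03786.
7. A. Sinha, M. M. Rams and J. Dziarmaga, Phys. Rev. B **99**, 094203 (2019).
8. S. Suo et al., arXiv:2601.17691; A. Zhou, S. Cheng and Gao Xianlong, arXiv:2602.08378.
9. S. Cheng, L. C. Céleri, N. G. de Almeida, Gao Xianlong and G. D. de Moraes Neto, arXiv:2610.30555.
10. E. Ott, Phys. Rev. Lett. **42**, 1628 (1979).
11. M. Herman, Comment. Math. Helv. **58**, 453 (1983).
12. D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).
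13. A. Avila, Acta Math. **215**, 1 (2015).
14. A. Avila, arXiv:2307.11071.
15. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); S. Hadj Amor, ibid. **287**, 565 (2009).
16. A. Avila, B. Fayad and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).
17. S. Jitomirskaya and C. A. Marx, arXiv:1503.05740.
18. A. Avila, J. You and Q. Zhou, Duke Math. J. **166**, 2697 (2017); S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016).
19. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
20. H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973).

## Appendix A: Spectral structure on the two sides of the transition

### 1. Direct and dual chains

The infinite-chain Hamiltonian is a polynomial in two unitaries, and their adjoints, with $SM=e^{i\omega}MS$. In the *direct* chain, $(Su)_j=u_{j+1}$ and $M={\rm diag}\,e^{i(\phi+j\omega)}$. In the *dual* chain, $M|j\rangle=|j+1\rangle$ and $S={\rm diag}\,e^{i(x+j\omega)}$.

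In both, the phase-averaged trace satisfies $\mathcal T(M^mS^n)=\delta_{m0}\delta_{n0}$. They thus represent the same algebra of covariant operators, which is Aubry duality. We write $\|Y\|_2^2=\mathcal T(Y^\dagger Y)$ and $\|Y\|_1=\mathcal T|Y|$.

Let $y$ stand for $\phi$ or $x$. Both chains are tridiagonal, with hopping modulus $a_j=a(y+j\omega)$ and potential $b(y+j\omega)$:

$$
\begin{aligned}
\text{direct:}&\quad a=1+\kappa r\cos y, && b=\kappa r\tan\theta\cos y,\\
\text{dual:}&\quad a=\tfrac{\kappa r}{2}\,|\zeta-2\cos(y+\omega/2)|, && b=-2\cos y .
\end{aligned}
$$

Since ${\rm Im}\,\zeta\ne0$, both functions $a$ are positive and analytic. The phase of the hopping is analytic, has zero winding and does not depend on $r$. Solving a cohomological equation gives an $r$-independent gauge $e^{i[j\chi+\sigma(y+j\omega)]}$, with $\sigma$ analytic, in which the hopping equals $a$.

In this gauge the transfer matrix at energy $z$ is

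$$
A(y)=\frac1{a(y)}\begin{pmatrix}z-b(y)&-1\\a(y)^2&0\end{pmatrix},\qquad \mathbf u_{j+1}=A(y+j\omega)\mathbf u_j,\quad \mathbf u_j=\begin{pmatrix}u_j\\a_{j-1}u_{j-1}\end{pmatrix}.
$$

Let $b^{(1)}$ and $a^{(2)}$ be the coefficients of $e^{iy}$ in $b$ and of $e^{2iy}$ in $a^2$. Let $\Lambda$ be the larger modulus of the roots of

$$
t^2+b^{(1)}t+a^{(2)}e^{-i\omega}=0. \tag{A1}
$$

Write $\zeta=q+q^{-1}$ with $|q|=e^g>1$, so that $4\cosh g=|\zeta+2|+|\zeta-2|$. Define $g_r>0$ by $\cosh g_r=1/(\kappa r)$. Then:

- In the direct chain the roots are $-\frac{\kappa r}2e^{-i\omega/2}q^{\pm1}$, and $\langle\ln a\rangle=\ln\frac{\kappa r}2+g_r$.
- In the dual chain the roots are $\frac{\kappa r}2e^{\pm g_r}$, and $\langle\ln a\rangle=\ln\frac{\kappa r}2+g$.

The function $\gamma=g-g_r$ has positive derivative and vanishes at $r_{\rm cr}$. For $r<r_{\rm cr}$ we call the direct chain *extended* and the dual chain *localised*. For $r>r_{\rm cr}$ the names are exchanged. With these names,

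$$
\ln\Lambda-\langle\ln a\rangle=\begin{cases}+|\gamma|&\text{in the localised chain},\\-|\gamma|&\text{in the extended chain}.\end{cases} \tag{A2}
$$

### 2. Barriers in the localised chain

We use the following sampling property.

**(S)** Among any $C_0n$ consecutive points $y+j\omega$, a trigonometric polynomial of degree at most $n$ reaches half its maximum modulus.

Indeed, by Bernstein's inequality it exceeds that value on an interval of length $1/n$. Because $\alpha$ is of bounded type, the orbit enters every such interval within $C_0n$ steps.

The next lemma combines Herman's bound [11] with an idea of Damanik and Tcheremchantsev [12].

**Lemma A1.** *In the localised chain, for all $z\in\mathbb C$, $y$ and $n$, any $C_0n$ consecutive sites contain a site $k$ with*

$$
\big|\det(z-H_{[k,k+n-1]})\big|\ge c\,e^{|\gamma|n}\prod_{j=k}^{k+n-1}a_j .
$$

*The transfer matrix across this block has norm at least $ce^{|\gamma|n}$. The constants are uniform along the path.*

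*Proof.* The determinant on $[0,n-1]$ is a trigonometric polynomial of degree $n$ in $y$. Write its top coefficient as $d_ne^{i\omega n(n-1)/2}$. The three-term recursion gives

$$
d_{n+1}=-b^{(1)}d_n-a^{(2)}e^{-i\omega}d_{n-1},\qquad d_0=1,\quad d_{-1}=0 .
$$

The roots of (A1) have different moduli, so $|d_n|\ge c\Lambda^n$. The product of the $a_j$ is at most $Ce^{n\langle\ln a\rangle}$, because $\ln a$ is analytic and $\alpha$ is Diophantine. Now apply (S) and (A2). The ratio of the determinant to the product is an entry of the transfer matrix. ∎

### 3. Eigenvectors labelled by rank

Let $\mathcal L(t)$ be the Lyapunov exponent of an analytic $SL(2,\mathbb R)$ cocycle at complex phase $y+it$. We quote three results.

**(Q1)** Near $t=0$, $\mathcal L$ is even, convex and piecewise affine with integer slopes. If it is constant and positive there, the cocycle is uniformly hyperbolic [13].

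**(Q2)** If $\mathcal L(t)=0$ for small $|t|$, the cocycle can be analytically conjugated arbitrarily close to a constant on a fixed strip [14].

**(Q3)** Let $\alpha$ be Diophantine, and let the rotation number $\varrho$ obey $\operatorname{dist}(2\varrho-j\alpha,\mathbb Z)\ge c'(1+|j|)^{-2}$ for all $j$. A cocycle sufficiently close to a constant is then analytically conjugate to a constant rotation, and the closeness required does not depend on $c'$ [15]. For fixed $\varrho$, the conjugacy is uniformly bounded on a fixed strip for all cocycles near that rotation [16].

We also use four standard facts [17]: uniform hyperbolicity occurs only outside the spectrum, $2\varrho=1-N$, $N\in\alpha\mathbb Z+\mathbb Z$ in gaps, and the Thouless formula.

The extended chain has $\mathcal L(t)=0$ for small $|t|$ at every energy in the spectrum. To see this, consider the entire cocycle $aA$. Its exponent $\widehat{\mathcal L}(t)$ is even and convex, and equals $\mathcal L(t)+\langle\ln a\rangle$ for small $|t|$.

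Conjugate $aA$ by ${\rm diag}(1,e^{iy})$ and divide by $e^{iy}$. As ${\rm Im}\,y\to-\infty$, the result tends to a constant matrix with characteristic equation (A1). Hence $\widehat{\mathcal L}(t)\le|t|+\ln\Lambda+o(1)$ for large $|t|$.

A slope of at least one at $t=0^+$ would now give $\mathcal L(0)\le-|\gamma|<0$, which is impossible. The slope is therefore zero, and (Q1) gives $\mathcal L(0)=0$ on the spectrum.

Let $\mathcal S$ be the full-measure set of ranks with $\inf_j(1+|j|)^2\operatorname{dist}(s-j\alpha,\mathbb Z)>0$.

**Lemma A2.** *Let $r\ne r_{\rm cr}$ and $s\in\mathcal S$. The following hold, with bounds locally uniform in $r$.*

*(i) At energy $E(s;r)$ the extended chain satisfies $B(y+\omega)^{-1}A(y)B(y)=R_{\pi(1-s)}$. Here $R$ is a rotation, and $B$ has degree zero and is bounded and analytic on a strip.*

*(ii) $|E(s';r)-E(s;r)|\ge c_s|s'-s|$ for all $s'$.*

*(iii) On each side of $r_{\rm cr}$ there is a constant $y_0$ with the following property. Put $s(y)=\operatorname{dist}(y-y_0,2\pi\mathbb Z)/\pi$. For almost every $y$, the localised chain has an orthonormal eigenbasis $f_j(y;r)$ with distinct eigenvalues $E(s(y+j\omega);r)$. The vector $f_j(y;r)$ is the translate by $j$ sites of $f_0(y+j\omega;r)$.*

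*(iv) If $s(y)\in\mathcal S$, then $f_0$ can be chosen locally Lipschitz in $r$, and $\langle f_0,H_1f_0\rangle=v(s(y),r)$, where $v=\partial_rE$.*

*Proof.* (i) Apply (Q2) and (Q3), then multiply $B$ by a $y$-dependent rotation to remove its degree. Since $E(s;r)$ is Lipschitz in $r$, the last part of (Q3) gives local uniformity.

(ii) By (i), the Lyapunov exponent at $E(s;r)+i\eta$ is at most $C_s\eta$. By the Thouless formula it equals $\frac12\int\ln[1+\eta^2/(E-E')^2]\,dN(E')$. Thus $N(E+\eta)-N(E-\eta)\le C_s'\eta$, which is the claim.

(iii) We follow the duality argument of Ref. [18]. Part (i) gives a solution $\psi_j=e^{ijk}F(y+j\omega)$, with $k=\pi(1-s)$ and $F$ analytic, and its complex conjugate. Undo the gauge and take Fourier coefficients. This produces exponentially decaying eigenvectors $f_0$ of the other chain at the phases $y_0\pm\pi s$. The constant $y_0$ comes from the gauge, so it does not depend on $r$.

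The normalised translates $f_j$ have different ranks and are therefore orthogonal. The projector onto their span has trace $\mathcal T$ equal to the average of $\|f_0\|^2$, which is one. It is thus the identity for almost every $y$.

(iv) For $r'$ near $r$, put

$$
h=[H(r)-E(s;r)]f_0(r')=[(r-r')H_1+E(s;r')-E(s;r)]f_0(r').
$$

This vector is orthogonal to $f_0(r)$ and satisfies $|h_j|\le C_s|r-r'|e^{-c_s|j|}$.

Solve $[H(r)-E(s;r)]u=h$ in the extended chain by variation of constants with $\psi$ and $\bar\psi$. This gives two scalar cohomological equations, with divisors $e^{im\omega}-1$ and $e^{i(2k+m\omega)}-1$. The mode $m=0$ of the first vanishes by orthogonality, and all other divisors are polynomially bounded below. Hence $\|u\|\le C_s|r-r'|$.

The eigenvalue is simple, so $f_0(r')-u$ is a multiple of $f_0(r)$. This proves Lipschitz continuity. The formula for $v$ is then the Hellmann–Feynman identity. ∎

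## Appendix B: Proof of uniform recovery

### 1. Conservation of rank

It suffices to treat a sequence $\nu\to0$ with arbitrary sizes and phases. If $L$ is constant along a subsequence, the ordinary adiabatic theorem applies, because the spectrum is simple on a compact set of $(r,\phi)$. We may therefore assume $L\to\infty$.

Fix $s_0\in\mathcal S$. Let $\Pi(r)$ project on the lowest $\lfloor s_0L\rfloor$ levels, let $\rho(r)$ evolve from $\Pi(r_h)$, and put $\Gamma(r)={\rm tr}\,\rho(r)\Pi(r)$. Since $P$ is doubly stochastic,

$$
\frac1{L^2}\sum_{n,m}|m-n|P(m|n)=2\int_0^1[\Gamma(r_h)-\Gamma(r_c)]\,ds_0 .
$$

We show that the integrand tends to zero for almost every $s_0$.

Let $\vartheta$ decrease smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$, and define

$$
O(r)=\vartheta\!\left(\frac{H(r)-E(s_0;r)}{\eta}\right),\qquad Y=\partial_rO .
$$

Then $\|Y\|\le C/\eta$. Since $O$ commutes with $H$, we have $\frac{d}{dr}{\rm tr}\,\rho O={\rm tr}\,\rho Y$. At each $r$,

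$$
\limsup{\rm tr}|O-\Pi|\le\epsilon(\eta):=\sup_{E,r}[N(E+\eta;r)-N(E;r)],
$$

and $\epsilon(\eta)\to0$ as $\eta\to0$ by continuity of $N$.

First take a closed subinterval $I=[r_1,r_2]$ of the path that avoids $r_{\rm cr}$. With $Y(t)=e^{iHt}Ye^{-iHt}$, define

$$
\bar Y=\frac1{t_0}\int_0^{t_0}Y(t)\,dt,\qquad F=\int_0^{t_0}\Big(1-\frac t{t_0}\Big)Y(t)\,dt .
$$

These satisfy $\bar Y-Y=i[H,F]$. The equation of motion then gives ${\rm tr}\,\rho(\bar Y-Y)=\pm\nu\,{\rm tr}(F\,\partial_r\rho)$.

By Lemma A2(iv), $F$ is Lipschitz in $r$, uniformly in $L$. Integration by parts shows that this term contributes $O(\nu)$ at fixed $\eta$ and $t_0$. Also ${\rm tr}|\bar Y|\to\|\bar Y\|_1$, by Sec. II C. Therefore

$$
\limsup|\Gamma(r_2)-\Gamma(r_1)|\le2\epsilon(\eta)+\int_I\|\bar Y\|_1\,dr. \tag{B1}
$$

Now let $t_0\to\infty$ in the localised chain. Its spectrum is simple and pure point, so $\bar Y$ converges strongly, and hence in $\|\cdot\|_2$, to the diagonal part of $Y$. By Lemma A2(iv), the diagonal entry at rank $s$ is

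$$
\eta^{-1}\vartheta'\!\left(\frac{E(s;r)-E(s_0;r)}{\eta}\right)[v(s,r)-v(s_0,r)].
$$

By Lemma A2(ii), this vanishes unless $s_0\le s\le s_0+C_{s_0}\eta$. The last term of (B1) is thus bounded in the limit by

$$
\int_I dr\ \frac C\eta\int_{s_0}^{s_0+C_{s_0}\eta}|v(s,r)-v(s_0,r)|\,ds .
$$

The function $v$ is bounded. By Fubini's theorem, almost every $s_0$ is a Lebesgue point of $v(\cdot,r)$ for almost every $r$. For such $s_0$ the bound tends to zero with $\eta$. Hence $\Gamma(r_2)-\Gamma(r_1)\to0$.

On the remaining interval $|r-r_{\rm cr}|\le\delta$, use only $\|Y\|\le C/\eta$, with $\eta=\sqrt\delta$. The limiting change of $\Gamma$ there is at most $2\epsilon(\sqrt\delta)+C\sqrt\delta$. Letting $\delta\to0$ proves $d(\nu)\to0$.

### 2. Work, heat, and finite contacts

Under the weights $P/L$, a given cut between consecutive levels separates $n$ from $m$ only if $|m-n|>\delta L$ or $n$ is within $\delta L$ of the cut. Its probability is therefore at most $d/\delta+2\delta$.

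Take $\delta=\sqrt d$, multiply by the level spacing at the cut, and sum over cuts. At either endpoint this gives

$$
\frac1L\sum_{n,m}P(m|n)\,|E^b_m-E^b_n|\le C\sqrt d. \tag{B2}
$$

Since $p_{bn}\le C/L$, Eq. (5) follows.

Equation (B2) also bounds the $\ell^1$ norms of $(P-I)p_b$ and $(P^{\mathsf T}-I)p_b$ by $C\sqrt d$. For $P=I$, the stationary populations after the two contacts are convex combinations of $p_h$ and $p_c$. Their difference is

$$
\frac{\lambda_h\lambda_c\,(p_h-p_c)}{\lambda_h+\lambda_c-\lambda_h\lambda_c}.
$$

The true cycle map moves each of them by $O(\sqrt d)$, and it contracts $\ell^1$ distances by the factor $(1-\lambda_h)(1-\lambda_c)$. This proves Eq. (6). ∎

## Appendix C: Proof of complete leakage

Transposing $P$ if necessary, assume $r_h<r_{\rm cr}<r_c$.

*Step 1: initial eigenvectors are flat.* Fix $s\in\mathcal S$ and let $n=\lceil sL\rceil$. In the coordinates of Lemma A2(i), every solution at $E_h(s)$ turns by exactly $\pi(1-s)$ per site. By Sturm oscillation theory, the open chain has $sL+O_s(1)$ eigenvalues below $E_h(s)$.

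A small energy shift $\delta$ multiplies $A$ on the right by the shear $\begin{pmatrix}1&0\\-\delta&1\end{pmatrix}$. This adds an angle of fixed sign and of size at least $c_s|\delta|u_j^2/\|\mathbf u_j\|^2$. The last ratio is bounded below at one of any two consecutive sites. The eigenvalue count therefore changes by at least $c_s|\delta|L-O_s(1)$.

It follows that $|E^h_n-E_h(s)|\le C_s/L$. At $E_n^h$, all transfer matrices inside the chain are then bounded by $C_s(1+C_s/L)^L$. Hence all the $\|\mathbf u_j\|$ are comparable, and

$$
|\langle j|n_h\rangle|^2\le C_s/L\quad\text{for all }j\text{ and }\phi. \tag{C1}
$$

*Step 2: final eigenvectors can be cut into short pieces.* Fix a small $\varepsilon>0$, and let $u$ be a real normalised eigenvector at $r_c$, with energy $E$. Take a block of length $n_0=\lfloor\varepsilon L\rfloor$ from Lemma A1, and let $\delta=\min\|\mathbf u_j\|$ across it.

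Complete each $\mathbf u_j$ to a matrix of determinant one and norm at most $C/\delta$. In these bases each transfer step is unipotent and upper triangular, with off-diagonal entry at most $C/\delta^2$. The block transfer matrix thus has norm at most $Cn_0/\delta^4$. Lemma A1 then forces $\delta\le e^{-c\varepsilon L}$ for large $L$.

Cut $u$ at such bonds into pieces of length at most $C\varepsilon L$. Every piece, except the two at the ends, solves the infinite-chain equation up to an error $Ce^{-c\varepsilon L}$ on four sites.

*Step 3: at most two interior pieces have norm above $1/L$.* Suppose there are three. For a unit vector $w$ in their span, define

$$
\hat w_m=\sum_jw_j\,e^{-im(\phi+j\omega)} .
$$

This sequence solves the dual equation at $x=0$, with error at most $CLe^{-c\varepsilon L}$ at each site. The span is three-dimensional, so we may choose $w$ with $\hat w_0=\hat w_1=0$.

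The energy $E$ is exponentially close to the spectrum, on which the dual Lyapunov exponent vanishes. By Furman's uniform bound [19] and compactness, for any $\varepsilon'>0$ the $m$-step dual transfer matrices are bounded by $C_{\varepsilon'}e^{\varepsilon'm}$ near the spectrum. Taking $\varepsilon'$ small gives $\hat w_m=o(1)$ uniformly for $0\le m\le C_0L$.

However, $|\hat w_m|$ samples the modulus of $\sum_jw_je^{-ijx}$ at $x=m\omega$, and this polynomial has maximum modulus at least one. That contradicts (S). Thus every final eigenvector is supported, up to norm $L^{-1/2}$, on four intervals of length at most $C\varepsilon L$.

*Step 4: propagation.* Given $m$, choose a cutoff $0\le\chi\le1$ that equals one on the four intervals of $|m_c\rangle$, has slope at most $1/(\varepsilon L)$, and is supported on $C\varepsilon L$ sites. Then $\|[\chi,U]\|\le C\tau/(\varepsilon L)$. With (C1),

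$$
|\langle m_c|U|n_h\rangle|\le\|\chi U|n_h\rangle\|+L^{-1/2}\le\sqrt{C_s\varepsilon}+\frac{C\tau}{\varepsilon L}+L^{-1/2}.
$$

Since $\varepsilon$ is arbitrary, $\max_mP(m|\lceil sL\rceil)\to0$ for almost every $s$. Dominated convergence gives $L^{-1}\sum_n\max_mP(m|n)\to0$.

Hence ${\rm tr}\,P\to0$ and $\|P\|_F^2/L\to0$. The same holds for $P_{\rm sud}$. Together with $p_{bn}\le C/L$, this proves Theorem 2. ∎

## Appendix D: Rank transitions and the work bound

### 1. Non-crossing paths

One chain is localised along the whole path. By Eq. (4) and Lemma A2(iii), $\mu_\nu$ is the law of $(s(y),s(y+j\omega))$. Here $y$ is uniform, and $j$ has probability $|\langle f_j(y;r_c),Uf_0(y;r_h)\rangle|^2$. This gives the discrete values of $s'$.

For the limit we use Bornemann's weak-convergence argument [4]. Choose the phase of $f_0$ so that $\langle f_0,\partial_rf_0\rangle=0$. Let $\Psi(r)$ be the evolved state with its dynamical phase removed, so that $\pm i\nu\,\partial_r\Psi=(H-E)\Psi$. Then

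$$
\partial_r\langle f_0,\Psi\rangle=\langle\partial_rf_0,\Psi\rangle .
$$

As $\nu\to0$, every weak limit of $\Psi$ in $L^2(dr;\ell^2)$ is annihilated by $H-E$ and is therefore proportional to $f_0$. The integral of the right-hand side thus tends to zero, and the probability of $j=0$ tends to one. Averaging over $y$ proves part (a).

### 2. Spreading during a slow ramp

Work in the localised chain. Let $z$ be at distance $\eta=\sqrt\nu\le\frac12$ from an interval containing all the spectra, and let $G$ denote resolvents at $z$. For $i<k$ and $j\ge k+n$, two resolvent identities give

$$
|G(i,j)|=|G(i,k-1)|\;a_{k-1}\,|G_{[k,k+n-1]}(k,k+n-1)|\,a_{k+n-1}\;|G_{[k,\infty)}(k+n,j)| .
$$

Choose $k\le i+C_0n$ by Lemma A1. By Cramer's rule, the block entry is at most $Ce^{-|\gamma|n}$. For $n=\lceil C\ln(1/\eta)/|\gamma|\rceil$, all factors before the last have product at most $\eta$. The same identity holds on half-lines, so iteration gives

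$$
|G(i,j)|\le\eta^{-2}e^{-c|\gamma||i-j|}.
$$

A contour integral gives the same bound, times a constant, for the entries of $e^{-iHt}$ with $|t|\le\nu^{-1/2}$.

Let $X$ be the position operator. Bound the second moment by unitarity up to distance $C\ln(1/\nu)/|\gamma|$, and by the decay estimate beyond it. For $|\gamma|\ge c\sqrt\nu$ this yields

$$
\|[X,e^{-iHt}]\|_2\le\frac{C\ln(1/\nu)}{|\gamma|},\qquad|t|\le\nu^{-1/2}. \tag{D1}
$$

Divide each side of the ramp into steps of duration $\nu^{-1/2}$, starting from $r_{\rm cr}$. In step number $i$, freeze $H$ at the end $r_i$ farther from $r_{\rm cr}$, where $|\gamma|\ge ci\sqrt\nu$.

The interaction-picture generator is $(r(t)-r_i)e^{iHt}H_1e^{-iHt}$, and $\int|r(t)-r_i|\,dt\le1$. By Duhamel's formula and the Leibniz rule, the true propagator of the step also obeys (D1).

Let $U_1$ and $U_2$ be the propagators below and above $r_{\rm cr}$. Summing the harmonic series over the steps gives

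$$
\|[X_{\rm dual},U_1]\|_2,\ \|[X_{\rm direct},U_2]\|_2\ \le\ \xi:=C\nu^{-1/2}\ln^2(1/\nu). \tag{D2}
$$

### 3. An uncertainty principle for the rank

Assume $r_h<r_{\rm cr}<r_c$, so that $U=U_2U_1$. In the opposite case, apply the argument to $U^\dagger$.

Let $V_b$ be the covariant unitary with columns $f_j(y;r_b)$. By Lemma A2(iii), $V_h^\dagger N_hV_h$ is the function $s(x)$ of the phase of $S$. Likewise $V_c^\dagger N_cV_c$ is the function $s(\phi)$ of the phase of $M$.

To $Y=\sum c_{mn}M^mS^n$ associate the symbol $\widehat Y(\phi,x)=\sum c_{mn}e^{i(m\phi+nx)}$. This map is an isometry from $\|\cdot\|_2$ to $L^2$ of the torus. It turns left multiplication by a function of $M$, and right multiplication by a function of $S$, into pointwise multiplication.

Take $Y=V_c^\dagger UV_h$. By Eq. (4), $\mu_\nu$ is the image of $|\widehat Y|^2d\phi\,dx/4\pi^2$ under $(x,\phi)\mapsto(s(x),s(\phi))$. It therefore has a density.

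For a covariant operator $Z$, let $[Z]_R$ be its Fejér mean, with entries $(1-|i-j|/R)_+Z_{ij}$. This does not increase the operator norm. By Parseval's identity, $\|Z-[Z]_R\|_2$ tends to zero as $R\to\infty$ and is at most $\|[X,Z]\|_2/R$.

Put $Y_1=[U_1]_R[V_h]_R$ in the dual chain and $Y_2=[V_c^\dagger]_R[U_2]_R$ in the direct chain. By (D2),

$$
\|Y-Y_2Y_1\|_2\le2\xi/R+e(R),
$$

where $e(R)\to0$ as $R\to\infty$, independently of $\nu$.

Both factors are banded contractions, so

$$
Y_1=\sum_{|m|\le2R}M^mF_m(S),\qquad Y_2=\sum_{|n|\le2R}G_n(M)S^n,
$$

with $\sum_m|F_m|^2\le1$ and $\sum_n|G_n|^2\le1$ almost everywhere. The symbol of their product is

$$
\sum_{m,n}e^{i\omega mn}\,\big[G_n(e^{i\phi})e^{inx}\big]\big[F_m(e^{ix})e^{im\phi}\big].
$$

The large sieve inequality [20] states that, for points $t_m$ separated by $\Delta$ modulo one, the matrix $(e^{2\pi int_m})$ with $|n|\le K$ has squared norm at most $2K+1+\Delta^{-1}$. The points $m\alpha$ with $|m|\le2R$ are separated by $c/R$. The squared modulus of the symbol is therefore at most $CR$.

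The strip $|s-s'|\le\delta$ has area at most $2\delta$. Hence

$$
\mu_\nu(|s-s'|\le\delta)^{1/2}\le\sqrt{CR\delta}+2\xi/R+e(R). \tag{D3}
$$

If $\delta\xi\to0$, the choice $R\approx\sqrt{\xi/\delta}$ proves Eq. (7). The choice $R\approx16\xi$ shows that, for a small fixed $c$ and all small $\nu$,

$$
\mu_\nu(|s-s'|\ge c/\xi)\ge\tfrac34. \tag{D4}
$$

### 4. The work deficit

At $L=\infty$, we have $\Delta W_F=\int p_h(s)[E_c(s')-E_c(s)]\,d\mu_\nu$. The marginals of $\mu_\nu$ are equal, so $\int_s^{s'}p_h\,dE_c$ has zero mean and may be subtracted.

Let $\bar s=(s+s')/2$. Since $p_h$ decreases and $E_c$ increases,

$$
\Delta W_F=\int d\mu_\nu\int_s^{s'}[p_h(s)-p_h(u)]\,dE_c(u)\ \ge\int|p_h(s)-p_h(\bar s)|\,|E_c(s')-E_c(\bar s)|\,d\mu_\nu. \tag{D5}
$$

By Lemma A2(ii), applied at the two endpoints, the last integrand is at least $c\,c_s^hc_{s'}^c|s-s'|^2$.

The marginals are uniform, so $c_s^h$ and $c_{s'}^c$ both exceed a fixed positive number with probability at least $3/4$, whatever the rate. With (D4), this gives $\Delta W_F\ge c/\xi^2$. Since $\Delta W_R\ge0$, Eq. (8) follows. ∎

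## Appendix E: Construction of the majority-positive window

Take $r_h=r$ and $r_c=2r$ with $r$ small, and put $w(s)=E(s;r)-E(s;2r)$. At $L=\infty$ we have $W^{\rm ad}=w(s)-w(\tilde s)$, where $s$ and $\tilde s$ are independent with densities $p_h$ and $p_c$.

*Level shifts.* The proof of Lemma A2(iv) applies down to $r=0$, where the direct cocycle is constant. Pairing $f_0$ with the second-order Rayleigh–Schrödinger vector of the dual chain gives, for $s\in\mathcal S$,

$$
E(s;r)=-2\cos\pi s-r^2w_2(s)+O_s(r^3),\qquad w_2(s)=\frac{\kappa^2}4\sum_\pm\frac{|\zeta-2\cos\pi(\alpha\pm s)|^2}{4\sin\pi\alpha\,\sin\pi(\alpha\pm s)} .
$$

For $\theta=\pi/4$, with $c_0=\cos\pi\alpha\simeq-0.362$, this reduces to

$$
w_2(s)=\frac{\kappa^2}8\,G(\cos\pi s),\qquad G(t)=\frac{5t-4c_0^2}{t^2-c_0^2}-4t .
$$

Both residues $(5\pm4c_0)/2$ are positive, so $G'<0$. Thus $w_2$ increases on $(0,1-\alpha)$ and on $(1-\alpha,\alpha)$. Also $G(0)=4>G(1)=1/(1-c_0^2)>0$.

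Consequently $w_2(s)>w_2(0)$ on a set $\Omega=(0,1-\alpha)\cup(s_1,\alpha)$, with $1-\alpha<s_1<\frac12$. This set fills at least the fraction

$$
\min\{(1-\alpha)/s_1,\ 1-s_1\}>\tfrac12
$$

of every interval $[0,s]$. Every nonincreasing density is a mixture of uniform densities on such intervals. Hence $\Omega$ has Gibbs probability at least $\frac12+c$ at every temperature.

*Mean work.* Second-order perturbation theory for $Z(\beta;r)=\mathcal Te^{-\beta H(r)}$ gives

$$
\ln\frac{Z(\beta;r)}{Z(\beta;0)}=\beta r^2\,\Xi(\beta)+O(r^3),
$$

where $\Xi$ is the principal-value average of $w_2$ with weight $e^{2\beta\cos\pi s}$. As $\beta\to0$, the left side is $O(\beta^2)$, so $\Xi\to0$. As $\beta\to\infty$, Laplace's method and $G'(1)<0$ give $\Xi=w_2(0)+c/\beta+o(1/\beta)$ with $c>0$.

We have $|w|\le Cr$, and $w/r\to0$ almost everywhere, so $\int w^2=o(r^2)$. Expand the identities

$$
\frac{Z(\beta_h;2r)}{Z(\beta_h;r)}=\int p_he^{\beta_hw}ds,\qquad\frac{Z(\beta_c;r)}{Z(\beta_c;2r)}=\int p_ce^{-\beta_cw}ds .
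$$

The result is

$$
W_{\rm ad}=3r^2[\Xi(\beta_h)-\Xi(\beta_c)]+o(r^2). \tag{E1}
$$

*Choice of parameters.* Pick $0<\beta_1<\beta_2$ with $\Xi(\beta_1)<w_2(0)<\Xi(\beta_2)$. Take $\beta_c>\beta_2$ so large that $\Xi(\beta_c)$ lies strictly between $\Xi(\beta_1)$ and $\Xi(\beta_2)$.

The cold density concentrates at $s=0$ as $\beta_c$ grows. We may therefore also require $\Pr[w_2(s)>w_2(\tilde s)]\ge\frac12+c$ for all $\beta_h\in[\beta_1,\beta_2]$, with the Gibbs weights of $r=0$.

As $r\to0$, $w/(3r^2)\to w_2$ almost everywhere, and the Gibbs densities converge uniformly. For a small fixed $r$ there is thus an $\varepsilon>0$ with $\Pr(W^{\rm ad}>\varepsilon)\ge\frac12+c$ on this range of $\beta_h$. By (E1), $W_{\rm ad}$ changes sign on the same range.

Equation (5) now gives $\nu_0>0$ such that $\Pr(W>0)>\frac12$ for all $\nu\le\nu_0$ and all $\beta_h\in[\beta_1,\beta_2]$.

The reverse deficit $\Delta W_R$ is analytic in $\tau$ and independent of $\beta_h$. It is positive at $\tau=0$. Otherwise the reverse form of (D5) would force $s'=s$ almost surely. That would give $N_h=N_c$ and hence $[H_0,H_1]=0$, which is false. So $\Delta W_R>0$ at some rate $\nu_1<\nu_0$.

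By continuity, choose $\beta_h$ with $0<W_{\rm ad}<\Delta W_R(\nu_1)$. Then $W_\nu<0$ and $\Pr(W>0)>\frac12$ for all rates near $\nu_1$. Theorem 1 gives $W_\nu>0$ for all small $\nu$.

Finally, the event $W>0$ is open, so the convergence in Sec. II C transfers both strict inequalities to all large $L$. This proves Theorem 4. ∎
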